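\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{}[theorem]

\newcommand{\si}{{\rm si}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\exim}{{\rm EXIM}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Binary matroids with one excluded induced minor]{Binary matroids with no $M(K_4)$ or no $M(K_4\backslash e)$ as an induced minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{05B35, 05C75}

\begin{abstract}
Douthitt and Oxley described the classes of binary matroids that arise when two of $M(C_4)$, $M(K_4\backslash e)$, $M(K_4)$, and $F_7$ are excluded as induced minors. We determine the classes obtained by excluding $M(K_4\backslash e)$ alone and by excluding $M(K_4)$ alone. For the first class, we list the connected members. The second class is built from series-parallel networks by four operations. Douthitt and Oxley conjectured that three of these operations suffice to build all of its $3$-connected members. We disprove this conjecture, but show that those three operations always suffice for the last step of the construction.
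\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Our reference for matroid terminology is \cite{oxley}. Every matroid in this paper is binary and is assumed to be simple, except that a contraction $M/X$ is left unsimplified; its simplification is $\si(M/X)$. The \textit{induced minors} of $M$ are the matroids reached from $M$ by repeatedly restricting to a flat, or contracting and simplifying. We write $\exim(N_1,\dots,N_k)$ for the class of binary matroids having none of $N_1,\dots,N_k$ as an induced minor, and we abbreviate $PG(r-1,2)$ to $P_r$. The empty matroid $P_0$ counts as a projective geometry.

The connected binary matroids of rank three are $M(C_4)$, $M(K_4\backslash e)$, $M(K_4)$, and $F_7$. Douthitt and Oxley \cite{do1,do3} determined $\exim(N_1,N_2)$ for all six pairs of these matroids. Two of the four single exclusions have also been characterized. The members of $\exim(M(C_4))$ are the chordal binary matroids \cite{do2}. The members of $\exim(F_7)$ are the binary matroids with no $F_7$-minor, whose structure was found by Seymour \cite{seymour} (see also \cite[Corollary 12.2.6]{oxley}). This paper settles the other two. The first is treated in Section~\ref{diamondSec}.

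\begin{theorem}\label{diamond}
A connected binary matroid is in $\exim(M(K_4\backslash e))$ if and only if it is isomorphic to one of the following:
\begin{enumerate}[label=(\roman*)]
\item a projective geometry;
\item $P_r\backslash P_k$, where $r\ge 3$ and $1\le k\le r-1$;
\item a single-element deletion of $AG(r-1,2)$, where $r\ge 4$; or
\item $M(C_n)$ or $M(K_n)$, where $n\ge 3$.
\end{enumerate}
\end{theorem}

Theorems 1.2, 1.3, and 1.4 of \cite{do3} each exclude $M(K_4\backslash e)$ together with a second matroid, and all three can be read off from this list. Circuits, complete graphs, and projective geometries are also the building blocks in a related theorem of Crenshaw and Oxley \cite{crenshaw}.

To describe $\exim(M(K_4))$, we need some constructions. View a matroid $N$ as a set of vectors over $GF(2)$, and take a vector $p$ outside their span. The \textit{tipped coning} $A(N)$ consists of the \textit{tip} $p$ together with the vectors $x$ and $x+p$ for all $x$ in $E(N)$. This is the binary case of Whittle's $q$-lift \cite{whittle}. The \textit{tipless coning} of $N$ is $A(N)\backslash p$.

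Now let $N$ be non-empty and triangle-free, and let $\{x,y\}$ be a $2$-cocircuit of a matroid $M$ that lies in no triangle. The $2$-sum of $M/x$ and $A(N)$ with basepoints $y$ and $p$ will be called a \textit{cone substitution} of $N$ into $M$. Geometrically, $x$ and $y$ are replaced by a tipless coning of $N$ whose missing tip is $x+y$. Our main result is proved in Section~\ref{K4Sec}.

\begin{theorem}\label{main}
The class $\exim(M(K_4))$ is the smallest class of binary matroids that contains the empty matroid and all simple series-parallel networks and is closed under
\begin{enumerate}[label=(\roman*)]
\item generalized parallel connection of two members across a projective geometry;
\item tipped coning of a member;
\item tipless coning of a triangle-free member; and
\item cone substitution of a triangle-free member into a member.
\end{enumerate}
\end{theorem}

Douthitt and Oxley showed that $\exim(M(K_4))$ is closed under (i)--(iii). They conjectured \cite[Conjecture 1.6]{do3} that these three operations produce all of its $3$-connected members from projective geometries and circuits. In Section~\ref{coneSec}, we show that this fails even when all series-parallel networks are allowed as starting matroids.

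\begin{theorem}\label{counter}
Infinitely many $3$-connected members of $\exim(M(K_4))$ cannot be built from projective geometries and series-parallel networks by operations {\rm (i)--(iii)} of Theorem~\ref{main}.
\end{theorem}

The obstruction is that a coning of a matroid with a $2$-separation can be $3$-connected. The conjecture becomes true when it is confined to the last step of the construction.

\begin{theorem}\label{threeconn}
A $3$-connected binary matroid with at least four elements is in $\exim(M(K_4))$ if and only if it is obtained from smaller members of this class by a single application of one of operations {\rm (i)--(iii)} of Theorem~\ref{main}.
\end{theorem}

\section{Excluding $M(K_4\backslash e)$ as an induced minor}\label{diamondSec}

In this section, we prove Theorem~\ref{diamond}. We begin with conventions that hold throughout the paper. The ground set $E$ of a matroid $M$ is identified with a spanning set of non-zero vectors in a vector space $V$ over $GF(2)$. This representation is unique up to linear isomorphism. For $X\subseteq V$, let $\spn{X}$ be the span of $X$ and let $\sigma(X)$ be the sum of its members. When $X\subseteq E$, the elements of $\si(M/X)$ are the non-zero images in $V/\spn{X}$ of the members of $E$. A \textit{plane} is a $3$-dimensional subspace. A plane meets $E$ in a copy of $M(K_4\backslash e)$ or of $M(K_4)$ exactly when it contains five or six elements, respectively. A subspace is \textit{full} if all of its non-zero vectors are in $E$.

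A \textit{cycle} is a disjoint union of circuits, and the cycles form a vector space under symmetric difference. If $F$ is a flat, then a subset $X$ of $E-F$ is a cycle of $M/F$ if and only if $\sigma(X)\in\spn{F}$.

Write $\cD$ for $\exim(M(K_4\backslash e))$. We shall use the following part of \cite[Lemma 2.4]{do3}.

\begin{lemma}\label{D3conn}
A connected member of $\cD$ with at least five elements is a circuit or is $3$-connected.
\end{lemma}

The next three lemmas determine how certain hyperplanes can be extended within $\cD$.

\begin{lemma}\label{fullhyp}
Let $M$ be in $\cD$, and let $U$ be a full hyperplane of $V$. Then at most one vector of $V-U$ is in $E$, or at most one is not in $E$.
\end{lemma}

\begin{proof}
Let $X$ be either $(V-U)\cap E$ or $(V-U)-E$, and suppose that $X$ has distinct members $a$ and $a+h$. Let $\{v,v+h\}$ be another coset of $\spn{h}$ in $V-U$. The plane $\spn{a,h,v}$ has three elements in $U$, and its other non-zero vectors are $a$, $a+h$, $v$, and $v+h$. If exactly two of these four were in $X$, the plane would contain exactly five elements. Hence $\{v,v+h\}$ meets $X$. Thus $|X|>|V-U|/2$, and this cannot hold for both choices of $X$.
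\end{proof}

Call $M$ \textit{dense} if $V-E$ is a subspace of codimension at least two, that is, if $M\cong P_r\backslash P_k$ with $0\le k\le r-2$. In a dense matroid, any two elements from different cosets of $V-E$ lie in a triangle. Hence dense matroids are connected and have triangles.

\begin{lemma}\label{denseext}
Let $H$ be a hyperplane of a member $M$ of $\cD$, with $|E-H|\ge 2$. If $M|H$ is dense, then $M$ is dense or $M\cong M(K_5)$.
\end{lemma}

\begin{proof}
Let $U=\spn{H}$, let $Q$ be the subspace $U-H$, and let $X=E-H$. If $Q=\{0\}$, then $M$ is dense by Lemma~\ref{fullhyp}. Thus we may assume that $|Q|\ge 2$. Let $m=|U|/2$. Then $m\ge 4$.

\begin{sublemma}\label{missone}
For each $h$ in $H$, the set $X$ meets at least $m-1$ of the $m$ cosets of $\spn{h}$ in $V-U$.
\end{sublemma}

The image of $U$ is full in $\si(M/h)$. So, by Lemma~\ref{fullhyp}, the assertion holds for $h$ unless $X$ is a single coset of $\spn{h}$. This exception occurs for at most one $h$. Using a different member of $H$, we get $|X|\ge m-1\ge 3$, so the exception never occurs. Thus \ref{missone} holds.

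If $X$ avoids two distinct cosets $v+Q$ and $v'+Q$ in $V-U$, then \ref{missone} fails for $h=v+v'$. Hence $X$ avoids at most one coset of $Q$ in $V-U$, and so meets at least three. Let $Q_0$ be the subspace $\{q\in Q: X+q=X\}$.

\begin{sublemma}\label{cosets}
If $a\in X$, then $X\cap(a+Q)=a+Q_0$.
\end{sublemma}

Suppose that $a+q\in X$ for some non-zero $q$ in $Q$. Take $b$ in $X-(a+Q)$. The plane $\spn{a,b,q}$ contains the five elements $a$, $a+q$, $b$, $a+b$, and $a+b+q$. As $q\notin E$, we must have $b+q\in X$. Thus $X-(a+Q)$ is invariant under adding $q$. Repeating the argument with $b$ in place of $a$ shows the same for $X-(b+Q)$. Hence $q\in Q_0$, and \ref{cosets} follows.

If $Q_0=Q$, then $V-E$ is $Q$ or is the union of $Q$ and one other coset of $Q$, so $M$ is dense. Assume that $Q_0\ne Q$. Take $a$ and $b$ in $X$ from different cosets of $Q$, and let $h=a+b$. The set $(a+Q)\cup(b+Q)$ is a union of $|Q|$ cosets of $\spn{h}$. By \ref{cosets}, exactly $|Q_0|$ of them meet $X$. Thus $|Q|-|Q_0|\le 1$, so $|Q|=2$ and $Q_0=\{0\}$.

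It follows that $|X|\le m$ and that the sum of any two distinct members of $X$ is in $H$. If $h$ is the sum of exactly $t$ such pairs, where $t\ge1$, then \ref{missone} gives $|X|-t\ge m-1$. Hence $|X|=m$ and $t=1$. Therefore $\binom{m}{2}\le |H|=2m-2$, so $m=4$. Now $H$ consists of the six pairwise sums of members of $X$. These sums are distinct, and every circuit contained in the cocircuit $X$ is even, so $X$ is independent. We conclude that $M\cong M(K_5)$.
\end{proof}

We represent $M(K_n)$ by the $2$-element subsets, or \textit{edges}, in the space of even subsets of $\{1,\dots,n\}$. We write $12$ for $\{1,2\}$, and so on.

\begin{lemma}\label{cliqueext}
Let $H$ be a hyperplane of a member $M$ of $\cD$, with $|E-H|\ge 2$. If $M|H\cong M(K_n)$ for some $n\ge 5$, then $M\cong M(K_{n+1})$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be distinct elements of $E-H$. We show first that $a+b$ is an edge. If not, we may assume that $a+b$ contains $1234$. By contracting the edges $5j$ with $j>5$ and simplifying, we may also assume that $n=5$ and $a+b=1234$. Let $H_0$ be the set of edges within $\{1,2,3,4\}$, and let $H_1=\cl(H_0\cup\{a\})$. Then $M|H_0$ is dense and $b\in H_1$. In $M(K_5)$, any two elements outside an $M(K_4)$-restriction lie in a triangle. Since $a+b\notin E$, Lemma~\ref{denseext} implies that $M|H_1$ is dense. But $H_1$ is a hyperplane of the rank-$5$ matroid $M$ that avoids the four edges containing $5$. By Lemma~\ref{denseext} again, $M$ is dense. Thus $\spn{H}-H$ is a subspace. This is impossible, as it has six members.

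Return to the original $M$, and fix $a$ in $E-H$. By the last paragraph, the vectors $a+b$ with $b\in E-(H\cup\{a\})$ form a non-empty set $T$ of pairwise intersecting edges. Say $12\in T$. For $j\ge 3$, the plane $\spn{a,12,1j}$ contains the five elements $12$, $1j$, $2j$, $a$, and $a+12$. Hence $1j$ or $2j$ is in $T$. Thus $T$ covers all $n$ vertices. As $n\ge5$, it follows that $T$ consists of all edges at some vertex $c$. Identifying $a$ with $\{c,n+1\}$, we see that $M\cong M(K_{n+1})$.
\end{proof}

\begin{lemma}\label{Dtriangle}
A connected member $M$ of $\cD$ that has a triangle is dense or is isomorphic to $M(K_n)$ for some $n\ge 5$.
\end{lemma}

\begin{proof}
A triangle is dense, so there is a maximal flat $F$ such that $M|F$ has one of the stated forms. Suppose that $F\ne E$. By Lemmas~\ref{denseext} and~\ref{cliqueext} and the maximality of $F$, the matroid $M/F$ is simple. Since $M$ is connected, $\spn{F}\cap\spn{E-F}\neq\{0\}$, so $M/F$ has a circuit with non-zero sum. Let $C$ be a smallest such circuit.

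Suppose that $w\in\cl(F\cup C)-(F\cup C)$. Then $C$ has a partition $(C_1,C_2)$ such that $C_1\cup\{w\}$ and $C_2\cup\{w\}$ are circuits of $M/F$. As $M/F$ is simple, both are smaller than $C$. Their sums add to $\sigma(C)$, so one has non-zero sum, a contradiction. Thus $F\cup C$ is a flat.

As $\sigma(C)\ne 0$, the union of $C$ and some non-empty subset of $F$ is a circuit of $M$. Hence $M|(F\cup C)$ is connected. It has at least six elements and has a triangle, and any two elements of $C$ form a cocircuit of it. This contradicts Lemma~\ref{D3conn}.
\end{proof}

\begin{lemma}\label{trianglespan}
If $M$ is dense or is the cycle matroid of a complete graph, then its cycle space is spanned by its triangles.
\end{lemma}

\begin{proof}
This is clear for complete graphs. Let $M$ be dense, let $Q=V-E$, and let $Z$ be a non-empty cycle. It suffices to make $Z$ smaller by adding triangles. If $Z$ has elements $x$ and $y$ in different cosets of $Q$, we add $\{x,y,x+y\}$. Otherwise, take distinct $x$, $y$, and $z$ in $Z$, let $w=x+y+z$, and choose $g$ outside $\spn{Q\cup\{x\}}$. The four triangles
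\[
\{x,g,g+x\},\ \{y,g+x,g+x+y\},\ \{z,g+x+y,g+w\},\ \{w,g+w,g\}
\]
have symmetric difference $\{x,y,z,w\}$, and adding this makes $Z$ smaller.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{diamond}]
A plane contains $0$, $4$, $6$, or $7$ elements of a matroid in (i) or (ii), and every simplified single-element contraction of such a matroid is a projective geometry. A matroid in (iii) is triangle-free, and its single-element contractions are isomorphic to $P_{r-1}\backslash P_1$. It follows that the matroids in (i)--(iii) are in $\cD$. Those in (iv) clearly are too.

For the converse, let $M$ be a connected member of $\cD$. We use induction on $r(M)$. By Lemma~\ref{Dtriangle}, we may assume that $M$ is triangle-free, has at least five elements, and is not a circuit. By Lemma~\ref{D3conn}, $M$ is $3$-connected. Thus, for each element $f$, the matroid $M/f$ is simple and connected, and its corank is at least two.

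We show first that $M$ has a $4$-circuit. This is immediate if $M/f$ has a triangle. Otherwise, by induction, $M/f$ is an affine geometry of rank at least four with at most one point deleted. It therefore has three disjoint pairs of elements with the same sum in $V/\spn{f}$. Two of these pairs have the same sum in $V$, and their union is a $4$-circuit of $M$.

Now choose $f$ in a $4$-circuit. Then $M/f$ has a triangle, so it is dense or is isomorphic to $M(K_n)$ for some $n\ge5$. The map $Z\mapsto Z-\{f\}$ is an isomorphism from the cycle space of $M$ to that of $M/f$, and each triangle of $M/f$ is the image of a $4$-circuit. By Lemma~\ref{trianglespan}, all cycles of $M$ are even. Hence $E$ avoids some hyperplane $U$ of $V$. For every $g$ in $E$, projection from $g$ onto $U$ represents $M/g$ by the non-zero vectors of $E+g$.

Suppose that $M/f\cong M(K_n)$ with $n\ge 5$. We may assume that $E+f$ consists of the empty set and the edges. Let $g=f+12$. The non-zero vectors of $E+g$ in the plane $\spn{23,14,15}$ are exactly $23$, $14$, $15$, $1234$, and $1235$. Thus $M/g\notin\cD$, a contradiction.

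We deduce that $U-(E+f)=Q-\{0\}$ for a subspace $Q$ of codimension at least two in $U$. If $|Q|\le2$, then $M$ is $AG(r-1,2)$, which is $P_r\backslash P_{r-1}$, or is a single-element deletion of this matroid, where $r=r(M)\ge4$. So suppose that $Q$ has distinct non-zero members $q$ and $q'$. Take $g$ in $E-\{f\}$ and let $h=f+g$. Then $h\notin Q$, and $U-(E+g)=h+(Q-\{0\})$. Choose $u$ in $U-\spn{Q\cup\{h\}}$. The only non-zero vectors of the plane $\spn{h+q,h+q',u}$ that are not in $E+g$ are $h+q$ and $h+q'$. Again $M/g\notin\cD$, and this contradiction completes the proof.
\end{proof}

\section{Cone substitutions}\label{coneSec}

In this section, we show that cone substitution preserves membership of $\exim(M(K_4))$, and we use it to prove Theorem~\ref{counter}. From now on, $\cN$ denotes $\exim(M(K_4))$. The following is \cite[Corollary 4.6]{do3}.

\begin{lemma}\label{closed}
The class $\cN$ is closed under operations {\rm (i)--(iii)} of Theorem~\ref{main}.
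\end{lemma}

\begin{lemma}\label{closedsub}
If $M$ and $N$ are in $\cN$, and $N$ is non-empty and triangle-free, then every cone substitution of $N$ into $M$ is in $\cN$.
\end{lemma}

\begin{proof}
We prove a more general assertion about parallel connections.

\begin{sublemma}\label{twosum}
If $E(M_1)\cap E(M_2)=\{p\}$ and each of $M_1$, $M_2$, $M_1\backslash p$, and $M_2\backslash p$ is in $\cN$, then $P(M_1,M_2)\backslash p$ is in $\cN$.
\end{sublemma}

Let $M'=P(M_1,M_2)\backslash p$. We use induction on $r(M_1)+r(M_2)$. The flats $E(M_1)-\{p\}$ and $E(M_2)-\{p\}$ cover $M'$, while $M(K_4)$ is not the union of two proper flats. Hence no flat of $M'$ is isomorphic to $M(K_4)$. It remains to show that $\si(M'/f)\in\cN$ for each element $f$, and we may assume that $f\in E(M_1)$. Let $M_1'=\si(M_1/f)$, labeled so as to contain $p$. If $f+p\in E(M_1)$, then $\si(M'/f)\cong P(M_1',M_2)$, which is in $\cN$ by Lemma~\ref{closed}. Otherwise, $\si(M'/f)\cong P(M_1',M_2)\backslash p$ and $M_1'\backslash p\cong\si(M_1\backslash p/f)$, so the induction assumption applies. Thus \ref{twosum} holds.

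Let $\{x,y\}$ be the cocircuit used in the substitution. Then $M/x$ is in $\cN$. So is $M/x\backslash y$, as it is the restriction of $M$ to the hyperplane $E-\{x,y\}$. By Lemma~\ref{closed}, both the tipped and the tipless conings of $N$ are in $\cN$. The lemma now follows from \ref{twosum}.
\end{proof}

Call $M$ \textit{decomposable} if $E\subseteq V_1\cup V_2$ for some proper subspaces $V_1$ and $V_2$ of $V$ whose intersection is full. Equivalently, $M$ is the generalized parallel connection, across a projective geometry, of its restrictions to two proper flats. When $M$ is triangle-free, such a decomposition is a direct sum or a parallel connection.

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $\mathcal{C}$ be the class built from projective geometries and series-parallel networks by operations (i)--(iii). For odd $n\ge5$, let $G$ be a cone substitution of $M(C_4)$ into $M(C_n)$. Thus $G$ is the $2$-sum of $M(C_{n-1})$ and the rank-$4$ binary spike $Z=A(M(C_4))$, the basepoint of $Z$ being its tip. By Lemmas~\ref{closed} and~\ref{closedsub}, $G$ and $A(G)$ are in $\cN$.

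Deleting the tip from $Z$ gives $AG(3,2)$, and it follows that $G$ is triangle-free. Contracting an element other than the tip from $Z$ gives a parallel extension of $F_7$. Hence $G$ has an $F_7$-minor, so neither $G$ nor $A(G)$ is a series-parallel network. Neither is a projective geometry. Moreover, $G$ and all of its single-element contractions are $2$-sums of connected matroids, so they are connected. Thus $G$ is indecomposable. It is not a tipped coning because it has no triangles, and it is not a tipless coning because its size, $n+6$, is odd. Hence $G\notin\mathcal{C}$.

Let $p$ be the tip of $A(G)$, and suppose that $E(A(G))$ is covered by proper subspaces $V_1$ and $V_2$ of its span. If $p\in V_1-V_2$, then, for an element $x$ outside $V_1$, the element $x+p$ is in neither subspace. So, by symmetry, $p\in V_1\cap V_2$. As $\si(A(G)/p)\cong G$, the proper subspaces $V_1/\spn{p}$ and $V_2/\spn{p}$ cover $G$. Since $G$ is connected, $\dim(V_1\cap V_2)\ge2$. Since $G$ is indecomposable, $V_1\cap V_2$ is not full. Therefore the simple matroid $A(G)$ is $3$-connected and indecomposable.

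As $A(G)$ has triangles, it is not a tipless coning of a triangle-free matroid. Finally, $p$ is the only element of $A(G)$ in more than one triangle, so $A(G)\cong A(N)$ implies that $N\cong G$. We conclude that $A(G)\notin\mathcal{C}$.
\end{proof}

When $n=5$, the matroid $A(G)$ has rank $7$ and has $23$ elements.

\section{Excluding $M(K_4)$ as an induced minor}\label{K4Sec}

In this section, we prove Theorems~\ref{main} and~\ref{threeconn} by describing the indecomposable members of $\cN$. We find a flat that is a coning and examine how the rest of the matroid attaches to it. This plan is familiar from decomposition theorems for graphs, such as that of L\'ev\^eque, Maffray, and Trotignon \cite{lmt} for graphs with no induced subdivision of $K_4$.

For a non-zero vector $p$ of $V$, which need not be in $E$, let
\[
D_p=\{x\in E: x+p\in E\}.
\]
Observe that $D_p+p=D_p$. Part (i) of the next lemma is essentially \cite[Corollary 4.11]{do3}; we include a proof in the present notation.

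\begin{lemma}\label{star}
Let $M$ be in $\cN$, and let $p$ be a non-zero vector.
\begin{enumerate}[label=(\roman*)]
\item If $p\in E$, then $D_p\cup\{p\}$ is a flat.
\item If $p\notin E$ and $z\in\cl(D_p)-D_p$, then $z+x\in E$ for all $x$ in $D_p$.
\end{enumerate}
In particular, if $M$ is triangle-free, then $D_p$ is a flat.
\end{lemma}

\begin{proof}
Suppose that (i) fails. Then some element $z$ outside $D_p\cup\{p\}$ is a sum $x_1+\dots+x_m$ of members of $D_p$. Choose $z$ and this expression so that $m$ is a minimum. Then $m\ge2$. Also $p,x_1,\dots,x_m$ are linearly independent; otherwise we could remove terms whose sum is $0$ or $p$, adding $p$ to a remaining term if necessary.

After $x_3,\dots,x_m$ are contracted, the images of $p$, $x_1$, $x_2$, $x_1+p$, $x_2+p$, and $z$ are six elements of a plane. The seventh non-zero vector of this plane must also be an element. Hence $E$ contains $w=z+p+\sigma(J)$ for some $J\subseteq\{x_3,\dots,x_m\}$. As $z\notin D_p$, the set $J$ is non-empty. Thus $w$ is a sum of fewer than $m$ members of $D_p$, and $w\ne p$. By the choice of $z$, we have $w\in D_p$. But then $z=(w+p)+\sigma(J)$ is a sum of at most $m-1$ members of $D_p$, a contradiction.

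For (ii), take $x$ in $D_p$ and let $y=x+p$. In $\si(M/y)$, the image of $p$ is an element, as it equals the image of $x$. The image of $z$ is a different element. Applying (i) to $\si(M/y)$, we find that the image of $z+p$ is an element. Thus $z+p$ or $z+p+y$ is in $E$. The first is not, and the second is $z+x$.
\end{proof}

Let $F$ be a flat of $M$, and let $I$ be independent in $M/F$. Then $\spn{I}\cap\spn{F}=\{0\}$, and we identify $\spn{F}$ with its image in $V/\spn{I}$.

\begin{lemma}\label{project}
A non-zero vector $u$ of $\spn{F}-F$ is an element of $\si(M/I)$ if and only if $M/F$ has a circuit $C$ with $|C-I|=1$ and $\sigma(C)=u$.
\end{lemma}

\begin{proof}
Given such a circuit, $u$ is the image of the element of $C-I$. Conversely, suppose that $u=w+\sigma(J)$, where $w\in E$ and $J\subseteq I$. As $u\notin E$, the set $J$ is non-empty, so $w\notin F$. As $u\notin\spn{I}$, we have $w\notin I$. Now $J\cup\{w\}$ is a cycle of $M/F$, and it is a circuit because $J$ is independent.
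\end{proof}

When $M$ is triangle-free and $D_p\ne\emptyset$, let
\[
Q_p=\{q\in V: D_p+q=D_p\}.
\]
This is a subspace of $\spn{D_p}$ containing $p$. Each of its non-zero vectors is a sum of two elements, so $Q_p\cap E=\emptyset$.

\begin{lemma}\label{sums}
Let $M$ be in $\cN$.
\begin{enumerate}[label=(\roman*)]
\item If $p\in E$ and $F=D_p\cup\{p\}$, then $\sigma(C)\in F\cup\{0\}$ for every circuit $C$ of $M/F$.
\item If $M$ is triangle-free and $F=D_p\ne\emptyset$, then $\sigma(C)\in F\cup Q_p$ for every circuit $C$ of $M/F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be $F\cup\{0\}$ in case (i) and $F\cup Q_p$ in case (ii). In both cases, $0\in S$ and $S+p=S$. Suppose that the lemma fails, and let $C$ be a smallest circuit of $M/F$ whose sum $z$ is not in $S$. Choose $v$ in $C$, let $I=C-\{v\}$, and let $M'=\si(M/I)$. Then $z\in E(M')$.

\begin{sublemma}\label{lift}
If $u\in\spn{F}-S$ and $u\in E(M')$, then $u+z+v\in E$.
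\end{sublemma}

By Lemma~\ref{project}, $u$ is the sum of a circuit of $M/F$ having just one element $w$ outside $I$. By the choice of $C$, this circuit is $I\cup\{w\}$. Thus $w=u+\sigma(I)=u+z+v$, and \ref{lift} holds.

Since $v\notin F$, we have $v+p\notin E$. Taking $u=z+p$ in \ref{lift}, we deduce that $z+p\notin E(M')$. As $z\in\spn{F}$ and $z\ne p$, Lemma~\ref{star}(i), applied to $M'$, shows that $p\notin E(M')$. Hence we are in case (ii). By Lemma~\ref{star}(ii), $z+x\in E(M')$ for all $x$ in $F$. Because $z\notin Q_p$, we can choose $x$ in $F$ with $z+x\notin F$. Moreover, $z+x\notin Q_p$, since otherwise $z\in F$. Taking $u=z+x$ in \ref{lift} gives $x+v\in E$. Thus $M$ has a triangle, a contradiction.
\end{proof}

To pass from single circuits to the whole cycle space, we use a standard fact, whose proof we include. A \textit{neighbor} of a circuit $C$ is a circuit $C'$ that meets $C$ such that $C\cup C'$ has nullity two. In that case, the non-empty cycles in $C\cup C'$ are $C$, $C'$, and $C\bigtriangleup C'$, and all three are circuits.

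\begin{lemma}\label{theta}
Let $C$ be a circuit of a connected binary matroid $N$, which need not be simple. Then $C$ and its neighbors span the cycle space of $N$.
\end{lemma}

\begin{proof}
First let $C'$ be another circuit that meets $C$. Then $C'-C$ is a disjoint union of circuits $R_1,\dots,R_m$ of $N/C$. For each $i$, there is a circuit $C_i$ of $N$ with $C_i-C=R_i$. As $R_i$ is a proper subset of $C'$, the circuit $C_i$ meets $C$, so it is a neighbor of $C$. The cycle $C'\bigtriangleup C_1\bigtriangleup\dots\bigtriangleup C_m$ is contained in $C$, so it is empty or equal to $C$. Thus $C'$ is in the required span. Note too that each element of $C'-C$ is in a neighbor of $C$. Since $N$ is connected, this shows that, for every circuit, each element outside it is in one of its neighbors.

Now let $C'$ be a circuit disjoint from $C$, and take $b$ in $C$. Some neighbor $C''$ of $C'$ contains $b$. Then $C'$ is the symmetric difference of the circuits $C''$ and $C'\bigtriangleup C''$, both of which meet $C$.
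\end{proof}

A \textit{bridge} of a flat $F$ is the ground set $B$ of a component of $M/F$. Let $W(B)=\spn{B}\cap\spn{F}$. This subspace is spanned by the sums of the circuits of $M/F$ that lie in $B$. Because every cycle of $M/F$ meets each bridge in a cycle, $\spn{E-F}\cap\spn{F}$ is the sum of the subspaces $W(B)$, and $\spn{B}\cap\spn{E-B}=W(B)$. Taking $V_1=\spn{B}$ and $V_2=\spn{E-B}$, we obtain the following.

\begin{lemma}\label{cutset}
If a flat $F$ of $M$ has a bridge $B$ such that $W(B)$ is full and $W(B)\neq\spn{F}$, then $M$ is decomposable.
\end{lemma}

\begin{lemma}\label{fullattach}
Let $p$ be an element of a member $M$ of $\cN$. Then $W(B)$ is full for every bridge $B$ of $D_p\cup\{p\}$.
\end{lemma}

\begin{proof}
Let $F=D_p\cup\{p\}$, and let $C$ be a circuit of $(M/F)|B$ with non-zero sum $z$. By Lemma~\ref{sums}(i), $z\in E$ and, for each neighbor $C'$ of $C$, both $\sigma(C')$ and $\sigma(C')+z$ are in $E\cup\{0\}$. Hence $\sigma(C')\in D_z\cup\{0,z\}$. By Lemma~\ref{theta}, $W(B)\subseteq\spn{D_z\cup\{z\}}$. Lemma~\ref{star}(i) now shows that $(E\cup\{0\})\cap W(B)$ is invariant under adding $z$. The vectors $z$ that arise in this way span $W(B)$, so $W(B)\subseteq E\cup\{0\}$.
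\end{proof}

Next we bound the dimension of $W(B)$ when $M/F$ is simple. Let $L$ be a $2$-dimensional subspace. A \textit{fork} on $L$ is a triple $(X_1,X_2,X_3)$ of disjoint non-empty subsets of $E$ whose union is independent, such that the vectors $\sigma(X_i)+\sigma(X_j)$ with $i<j$ are the three non-zero vectors of $L$. The last condition is unaffected if the same vector is added to all three sums $\sigma(X_i)$. The \textit{size} of the fork is $|X_1\cup X_2\cup X_3|$.

\begin{lemma}\label{fork}
Let $M$ be in $\cN$. If there is a fork on a full $2$-dimensional subspace $L$, then $E-L$ has distinct elements $u$ and $v$ with $u+v\in L$.
\end{lemma}

\begin{proof}
We begin with an exchange property.

\begin{sublemma}\label{exchange}
Let $(X_1,X_2,X_3)$ be a smallest fork on $L$, and let $x_i\in X_i$ for each $i$. Then $w=x_1+x_2+x_3$ is in $E$, and
\[
\bigl((X_1-\{x_1\})\cup\{w\},\ (X_2-\{x_2\})\cup\{x_3\},\ (X_3-\{x_3\})\cup\{x_2\}\bigr)
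\]
is also a smallest fork on $L$.
\end{sublemma}

Let $X=X_1\cup X_2\cup X_3$, and contract $X-\{x_1,x_2,x_3\}$. The images of $x_1$, $x_2$, and $x_3$ are independent, and their pairwise sums are images of elements in $L$. The plane they span therefore contains six, and hence seven, elements. Thus $E$ contains $w'=\sigma(Y)$ for some $Y$ with $\{x_1,x_2,x_3\}\subseteq Y\subseteq X$. Let $Y_i=Y\cap X_i$, and define
\[
X_1'=(X_1-Y_1)\cup\{w'\},\quad X_2'=(X_2-Y_2)\cup Y_3,\quad X_3'=(X_3-Y_3)\cup Y_2.
\]
These sets are disjoint and non-empty, and their union $(X-Y_1)\cup\{w'\}$ is independent. Moreover, $\sigma(X_i')=\sigma(X_i)+\sigma(Y_2)+\sigma(Y_3)$ for each $i$. Hence $(X_1',X_2',X_3')$ is a fork on $L$ of size $|X|-|Y_1|+1$. It follows that $Y_1=\{x_1\}$. By symmetry, $Y_2=\{x_2\}$ and $Y_3=\{x_3\}$, so \ref{exchange} holds.

Now let $(X_1,X_2,X_3)$ be a smallest fork on $L$. Suppose that two of its sets have more than one element. We may assume that $x_1$ and $y_1$ are distinct members of $X_1$, that $x_2$ and $y_2$ are distinct members of $X_2$, and that $x_3\in X_3$. In the fork given by \ref{exchange}, the elements $y_1$, $y_2$, and $x_2$ lie in different sets. Applying \ref{exchange} to that fork, we find that $g=y_1+y_2+x_2$ is in $E$. The sets
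\[
X_1-\{y_1\},\qquad (X_2-\{x_2,y_2\})\cup\{g\},\qquad X_3\cup\{y_1\}
\]
are disjoint and non-empty, their union is independent, and their sums are the vectors $\sigma(X_i)+y_1$. They form a smaller fork on $L$, a contradiction.

Thus two sets of the fork are singletons, say $\{u\}$ and $\{v\}$, and $u+v\in L$. Each non-zero vector of $L$ is a sum of at least two members of the independent set $X_1\cup X_2\cup X_3$, so neither $u$ nor $v$ is in $L$.
\end{proof}

\begin{lemma}\label{thin}
Let $F$ be a flat of a member $M$ of $\cN$ such that $M/F$ is simple. Suppose that
\begin{enumerate}[label=(\roman*)]
\item $\spn{F}$ is full; or
\item $M$ is triangle-free, $F=D_p$ for some $p$, and $|F|\ge4$.
\end{enumerate}
Then $\dim W(B)\le1$ for every bridge $B$ of $F$.
\end{lemma}

\begin{proof}
Suppose that $\dim W(B)\ge2$. Take a circuit $C$ of $(M/F)|B$ with non-zero sum. By Lemma~\ref{theta}, it has a neighbor $C'$ such that $L=\spn{\sigma(C),\sigma(C')}$ has dimension two. Let $X=C\cup C'$. The three non-empty cycles of $M/F$ in $X$ have as their sums the non-zero vectors of $L$. Hence $X$ is independent in $M$, and $\spn{X}\cap\spn{F}=L$. Thus $(C\cap C',C-C',C'-C)$ is a fork on $L$.

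In case (i), let $Y=\emptyset$. In case (ii), let $Y=\{y\}$ for some $y$ in $F-L$; such an element exists because $|F|\ge4$. In both cases, $\spn{X}\cap\spn{Y}=\{0\}$. We may therefore view $M'=\si((M|\cl(X\cup Y))/Y)$ as a subset of $\spn{X}$, and our fork is a fork in $M'$. Moreover, $L$ is full in $M'$. This is clear in case (i). In case (ii), Lemma~\ref{sums}(ii) gives $L\subseteq F\cup Q_p$, and each vector $q$ of $L\cap Q_p$ is the image of the element $y+q$.

Apply Lemma~\ref{fork} to $M'$ and lift the resulting elements to $M$. We obtain distinct $u$ and $v$ in $\cl(X\cup Y)-\spn{L\cup Y}$ with $u+v\in\spn{L\cup Y}$. As $\spn{X\cup Y}\cap\spn{F}=\spn{L\cup Y}$, the set $\{u,v\}$ is a $2$-circuit of $M/F$, a contradiction.
\end{proof}

We can now describe the indecomposable members of $\cN$. The description depends on the size of a smallest circuit.

\begin{lemma}\label{girth3}
An indecomposable member $M$ of $\cN$ that has a triangle is a tipped coning of its restriction to a hyperplane.
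\end{lemma}

\begin{proof}
For $p$ in $E$, let $F_p$ be the flat $D_p\cup\{p\}$. If $F_p=E$, then $M=A(M|(E\cap U))$ for any hyperplane $U$ of $V$ avoiding $p$. So assume that every $F_p$ is a proper flat. By Lemmas~\ref{cutset} and~\ref{fullattach}, each bridge $B$ of $F_p$ has $W(B)=\spn{F_p}$, and this subspace is full.

Choose $p$ in a triangle, and take $q$ in $F_p$. As $\spn{F_p}$ is full, $F_p\subseteq F_q$. Then $p\in F_q$, so, by symmetry, $F_q=F_p$. If $\{u,v\}$ is a $2$-circuit of $M/F_p$, then $u+v\in F_p$, so $u\in F_{u+v}=F_p$, which is impossible. Thus $M/F_p$ is simple. By Lemma~\ref{thin}, a bridge $B$ of $F_p$ has $\dim W(B)\le1$. This is a contradiction, since $W(B)=\spn{F_p}$ and $F_p$ contains a triangle.
\end{proof}

\begin{lemma}\label{girth4}
Let $M$ be an indecomposable triangle-free member of $\cN$ that has a $4$-circuit. Then, for some non-zero vector $z$, the matroid $M|D_z$ is a tipless coning of the restriction $N$ of $M$ to a proper flat, and either
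\begin{enumerate}[label=(\roman*)]
\item $D_z=E$; or
\item $M$ is a cone substitution of $N$ into the restriction $M_0$ of $M$ to a proper flat.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $p$ to maximize $|D_p|$, and let $F=D_p$. As $M$ has a $4$-circuit, $|F|\ge4$, so $r(F)\ge3$. For each non-zero $q$ in $Q_p$, we have $F\subseteq D_q$, and hence $F=D_q$. For any such $q$, the matroid $M|F$ is a tipless coning, with missing tip $q$, of $M|(F\cap U)$, where $U$ is a hyperplane of $\spn{F}$ avoiding $q$. Thus we may assume that $F\ne E$.

Suppose that $\{u,v\}$ is a $2$-circuit of $M/F$. By Lemma~\ref{sums}(ii) and the absence of triangles, $u+v\in Q_p$. Then $u\in D_{u+v}=F$, a contradiction. So $M/F$ is simple. Let $B$ be a bridge of $F$. By Lemma~\ref{thin}, $\dim W(B)\le1$ and so, by Lemma~\ref{cutset}, $W(B)$ is not full. Hence $W(B)=\spn{z_B}$ for a non-zero vector $z_B$ that is not in $E$. This vector is the sum of a circuit of $M/F$, so $z_B\in Q_p$.

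\begin{sublemma}\label{samepoint}
The vector $z_B$ is the same for all bridges $B$ of $F$.
\end{sublemma}

Suppose that $z_B\ne z_{B'}$. Choose circuits of $M/F$ in $B$ and $B'$ having these two sums, and form $I$ from their union by removing one element of each. Then $I$ is independent in $M/F$, and every circuit of $M/F$ with just one element outside $I$ lies in $B$ or $B'$. By Lemma~\ref{project}, the set of elements of $\si(M/I)$ in $\spn{F}$ is $F\cup\{z_B,z_{B'}\}$. Take $x$ in $F$. In $\si(M/I)$, the plane $\spn{x,z_B,z_{B'}}$ contains $z_B$, $z_{B'}$, and the four members of $x+\spn{z_B,z_{B'}}$ as elements. Its remaining non-zero vector, $z_B+z_{B'}$, is in $Q_p$ and so is not in $F$. The plane therefore contains exactly six elements. This contradiction proves \ref{samepoint}.

Let $z$ be the common value of the vectors $z_B$. Then $F=D_z$ and $\spn{F}\cap\spn{E-F}=\spn{z}$. Thus $M$ is the $2$-sum, with basepoint $z$, of the matroids represented by $F\cup\{z\}$ and $(E-F)\cup\{z\}$. By the first paragraph, the former is $A(N)$ with tip $z$, where $N$ is the restriction of $M$ to a proper flat.

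Take $x$ in $F$, and let $F_0=(E-F)\cup\{x,x+z\}$. Since $\spn{F_0}\cap\spn{F}=\spn{x,z}$, the set $F_0$ is a proper flat. In $M_0=M|F_0$, the set $\{x,x+z\}$ is a cocircuit that is in no triangle. Finally, $M_0/x$ is represented by $(E-F)\cup\{z\}$, with $z$ corresponding to $x+z$. Hence (ii) holds.
\end{proof}

If $M$ has no $4$-circuits, then $|D_p|\le2$ for all $p$. The next lemma therefore covers the remaining case; its weaker hypothesis is needed for the induction.

\begin{lemma}\label{girth5}
Let $M$ be a triangle-free member of $\cN$ such that $|D_p|\le4$ for all non-zero vectors $p$. Then $M$ has no $M(K_4)$-minor.
\end{lemma}

\begin{proof}
Let $M$ be a counterexample of least rank. As $M$ is triangle-free, $r(M)\ge4$, so $M/f$ has an $M(K_4)$-minor for some element $f$. Suppose that $M$ has no $4$-circuits. Then $M/f$ is simple and triangle-free. If two elements of $M/f$ have as their sum the image of $p$, then they are in $D_p\cup D_{p+f}$, a set of size at most four. Thus $M/f$ is a smaller counterexample. Hence $M$ has a $4$-circuit.

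The hypotheses are inherited by restrictions to flats, so no restriction of $M$ to a proper flat has an $M(K_4)$-minor. Since $M(K_4)$ is $3$-connected, a direct sum, parallel connection, or $2$-sum has an $M(K_4)$-minor only if one of its parts does. Thus $M$ is indecomposable, and Lemma~\ref{girth4} applies. As $|D_z|\le4$, the matroid $A(N)$ has at most five elements. It follows that outcome (ii) holds and that $M_0/x$, and hence $M_0$, has an $M(K_4)$-minor. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A non-empty connected binary matroid is a series-parallel network if and only if it has no $M(K_4)$-minor (see \cite[Corollary 12.2.14]{oxley}). So, by Lemmas~\ref{closed} and~\ref{closedsub}, every matroid that can be constructed as described is in $\cN$.

Conversely, let $M$ be a non-empty member of $\cN$. By induction on rank, every restriction of $M$ to a proper flat can be constructed. If $M$ is decomposable, then it is obtained from two such restrictions by (i). Assume that $M$ is indecomposable, so $M$ is connected. If $M$ has a triangle, then it is obtained by (ii), by Lemma~\ref{girth3}. If $M$ is triangle-free and has a $4$-circuit, then it is obtained by (iii) or (iv), by Lemma~\ref{girth4}. Otherwise, by Lemma~\ref{girth5}, $M$ has no $M(K_4)$-minor, so it is a series-parallel network.
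\end{proof}

\begin{proof}[Proof of Theorem~\ref{threeconn}]
One direction is Lemma~\ref{closed}. For the other, the last proof shows that a non-empty member of $\cN$ is a series-parallel network or is obtained from smaller members by one of (i)--(iv). A series-parallel network with at least four elements is not $3$-connected. Nor is a cone substitution, since it is a $2$-sum of two matroids each having at least three elements. The theorem follows.
\end{proof}

\end{document}
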